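# All moduli of continuity of linear multifractional stable motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a linear multifractional stable motion with arbitrary Hurst function $H>1/\alpha$ and arbitrary skewness. For every weight $w$ we compute $\mathbb E\sup w(s,t)|Y(t)-Y(s)|$ up to constant factors, and we decide whether the supremum is finite. This replaces the upper and lower moduli of Ayache and Hamonier, and their later refinements, by a necessary and sufficient condition. We deduce the optimal logarithmic exponent in their lower bound, and the local Hölder exponent for every continuous $H$. Under a weak Hölder condition we also find an almost sure equivalent of the uniform modulus, and its limit law.

## 1. Setting and known results

Fix $\alpha\in(1,2)$ and $[\underline H,\overline H]\subset(1/\alpha,1)$. Let $Z$ be a strictly $\alpha$-stable random measure on $\mathbb R$ with Lebesgue control measure and Borel skewness $\beta:\mathbb R\to[-1,1]$. Write $Z(f)=\int f\,dZ$ and
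$$k_{t,a}(u)=(t-u)_+^a-(-u)_+^a,\qquad X(t,v)=Z(k_{t,v-1/\alpha}).$$
By [AH14, Theorems 2.1 and 3.1], we may choose $X$ so that $X$ and $\partial_vX$ are continuous on $\mathbb R\times(1/\alpha,1)$. This is the only result of [AH14] used in our proofs.

For a continuous $H:\mathbb R\to[\underline H,\overline H]$, the linear multifractional stable motion (LMSM) of Stoev and Taqqu [ST05] is $Y(t)=X(t,H(t))$.

Throughout, $I$ is a nondegenerate compact interval, and
$$d(t)=H(t)-1/\alpha,\qquad H_*=\min_IH,\qquad d_*=H_*-1/\alpha .$$
Note that $0<d(t)<1/2$. Let $\rho_f(I)$ be the supremum of the Hölder orders of $f$ on $I$. The local Hölder exponent $\rho_f(t)$ is the supremum of $\rho_f(I)$ over intervals with $t$ in their interior. As in [AH14], condition $(\mathcal A)$ means $\rho_H(I)>d_*$.

The best previous results known to us are the following.

**Uniform upper bound.** Theorem 5.1 of [AH14] gives, almost surely and for every $\eta>0$,
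$$|Y(t)-Y(s)|\le K\big(|t-s|^{d(s)\vee d(t)}(1+|\log|t-s||)^{2/\alpha+\eta}+|H(t)-H(s)|\big),\qquad s,t\in I.$$
For symmetric $Z$ and sufficiently regular $H$, Biermé and Lacaux [BL15] obtained the modulus $r^{d_*}|\log r|^{1/2}$. For symmetric $Z$, Ayache and Hamonier [AH17] then removed the logarithm from the displayed bound.

**Uniform lower bound.** Let $\rho$ be the supremum of the exponents $\rho'$ such that $H(t)-H_*=O(|t-t_0|^{\rho'})$ at some minimizer $t_0\in I$. Assume $(\mathcal A)$ and $\alpha\rho>1$. Theorem 6.1 of [AH14] says that $r^{d_*}|\log r|^{-\tau-\eta}$ is not a modulus of $Y$ on $I$, where
$$\tau=\frac{1+2/\alpha}{\alpha\rho-1}.\tag{1}$$

**Modulus at a point.** If $H$ is regular enough at $t_0$ and $\beta$ is constant, then $r^{H(t_0)}|\log r|^{\gamma}$ is a modulus at $t_0$ exactly when $\gamma>1/\alpha$ [AH14, Corollary 5.2 and Theorem 7.1].

**Local exponent.** Almost surely, $\rho_Y(t)=d(t)$ at every $t$ with $\rho_H(t)>1/\alpha$ [AH14, Theorem 8.1].

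For constant $H$ and $\beta$, Takashima [T89] found the exact uniform modulus in terms of the largest jump, and gave integral tests for local growth. We claim no novelty for those cases. Balança [B14] computed the multifractal spectrum when $H$ is Hölder of order greater than $\sup H$. Mies and Sikkens [MS26] found the local exponent, without a Hölder assumption, for a different process in which $H$ is evaluated at the integration variable.

## 2. Results

Let $T>0$, and let $w:[-T,T]^2\to[0,\infty)$ be any symmetric function. With $\sup\emptyset=0$, define
$$S_w=\sup_{s,t}w(s,t)|Y(t)-Y(s)|,\qquad A_w(u)=\sup_{s<u<t}w(s,t)|t-s|^{d(s)\vee d(t)},$$
$$B_w(j)=\sup\Big\{w(s,t)\big(2^{-jH(s)}-2^{-jH(t)}\big)_+:\ 2^{-j}T<|s|\le2^{1-j}T,\ |t|\le T\Big\},\qquad j\ge1 .$$

**Theorem 1.** *There are constants $0<c<C<\infty$, depending only on $\alpha,T,\underline H,\overline H$, such that for all $H$, $\beta$ and $w$,*
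$$c\big(\|A_w\|_{L^\alpha}+\|B_w\|_{\ell^\alpha}\big)\le\mathbb E S_w\le C\big(\|A_w\|_{L^\alpha}+\|B_w\|_{\ell^\alpha}\big).$$
*If either norm is infinite, then $S_w=\infty$ almost surely.*

The dyadic form of $B_w$ is needed only because $Y(0)=0$. Put $R_w=\sup w(s,t)|H(t)-H(s)|$. The mean value theorem gives
$$\|B_w\|_{\ell^\alpha}\le CR_w,\qquad\text{and}\qquad \|B_w\|_{\ell^\alpha}\ge c_\varepsilon R_w\ \text{ if $w$ is supported in }\{|s|,|t|\ge\varepsilon\}.\tag{2}$$
For example, $w=(|t-s|^{d(s)\vee d(t)}+|H(t)-H(s)|)^{-1}$ has $A_w\le1$ and $R_w\le1$. This recovers the bound of [AH17] for LMSM, now with any skewness. (Weights are set to zero on the diagonal.)

A *gauge* is a nondecreasing function $\varphi:(0,\infty)\to(0,\infty)$. Write $f\in C^\varphi(I)$ if $|f(t)-f(s)|\le C\varphi(|t-s|)$ for all $s\ne t$ in $I$.

**Corollary 2 (uniform moduli).** *Let $\varphi$ be a gauge, and put $\Phi(u)=\sup_{0<r\le|I|}r^{d(u)}/\varphi(r)$.*

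*If $H\in C^\varphi(I)$, then $\mathbb P(Y\in C^\varphi(I))$ is $1$ or $0$ according as $\int_I\Phi^\alpha$ is finite or infinite. If $H\notin C^\varphi(I)$ and $0\notin I$, the probability is $0$.*

In the remaining case, Theorem 1 itself is the criterion.

For $\rho,\gamma>0$, let $\varphi_{\rho,\gamma}$ be a gauge that for small $r$ equals
$$r^{d_*}\,(\log 1/r)^{-1/(\alpha\rho)}\,(\log\log 1/r)^{\gamma}.$$

**Corollary 3 (the sharp logarithm).** *Let $t_0\in I$ and $\rho>0$.*

*(a) If $H(t)-H_*\le C|t-t_0|^\rho$ on $I$, then almost surely $Y\notin C^{\varphi_{\rho,1/\alpha}}(I)$.*

*(b) If $H(t)-H_*\ge c|t-t_0|^\rho$ on $I$ and $(\mathcal A)$ holds, then almost surely $Y\in C^{\varphi_{\rho,\gamma}}(I)$ for all $\gamma>1/\alpha$.*

Thus Theorem 6.1 of [AH14] holds with (1) replaced by the smaller value $\tau=1/(\alpha\rho)$, and without the assumptions $(\mathcal A)$ and $\alpha\rho>1$. The example $H(t)=H_*+c|t-t_0|^\rho$ with $\rho>d_*$ shows that this value is optimal. Part (b) gives a modulus strictly smaller than that of [AH17]. (The introduction of the arXiv version of [AH17] quotes the lower bound with $\tau$ omitted. By (b), it cannot be omitted.)

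**Corollary 4 (moduli at a point, and growth).**

*(a) Fix $t_0$ and a gauge $\varphi$. Put*
$$h=\limsup_{t\to t_0}\frac{|H(t)-H(t_0)|}{\varphi(|t-t_0|)},\qquad \mathcal I=\int_0^1\Big(\frac{r^{H(t_0)}}{\varphi(r)}\Big)^\alpha\frac{dr}r .$$
*Suppose that $t_0\neq0$ or $h<\infty$. Then almost surely*
$$\limsup_{t\to t_0}\frac{|Y(t)-Y(t_0)|}{\varphi(|t-t_0|)}=\begin{cases}h\,|\partial_vX(t_0,H(t_0))|&\text{if }h+\mathcal I<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

*(b) For any $w:\mathbb R\to[0,\infty)$, the variable $\sup_tw(t)|Y(t)|$ is almost surely finite if*
$$\sum_{j\in\mathbb Z}\ \sup_{2^j<|t|\le2^{j+1}}\big(w(t)|t|^{H(t)}\big)^\alpha<\infty,$$
*and almost surely infinite otherwise. This covers $t_0=0$ as well as growth at infinity.*

**Corollary 5 (local exponent for every continuous $H$).** *Let $g(t)=|t|^{H(t)}$. Almost surely,*
$$\rho_Y(t)=\min\{H(t)-1/\alpha,\ \rho_H(t)\}\ \text{ for all }t\ne0,\qquad \rho_Y(0)=\min\{H(0)-1/\alpha,\ \rho_g(0)\}.$$

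Since $\rho_g(0)\ge\min\{H(0),\rho_H(0)\}$, this contains [AH14, Theorem 8.1]. The origin does need its own formula. If $H(t)=H(0)+|t|^\gamma$ near $0$ with $\gamma<d(0)$, then $\rho_H(0)=\gamma$ but $\rho_Y(0)=d(0)$.

Our last result uses the jumps of $Z$. Their times and sizes $(u,z)$ are the atoms of a Poisson measure $N$ with intensity
$$\nu(du,dz)=\tfrac12\alpha c_\alpha(1+\beta(u)\operatorname{sgn}z)|z|^{-1-\alpha}\,du\,dz,\qquad c_\alpha=\frac{1-\alpha}{\Gamma(2-\alpha)\cos(\pi\alpha/2)} .$$
With $\widetilde N=N-\nu$, we have $Z(f)=\int f(u)z\,d\widetilde N$ for $f\in L^\alpha$. For Borel $G\ge0$ and $x>0$,
$$\nu\{G(u)|z|>x\}=c_\alpha\|G\|_\alpha^\alpha\,x^{-\alpha}.\tag{3}$$
Define
$$\omega_f(\delta)=\sup_{s,t\in I,\ |t-s|\le\delta}|f(t)-f(s)|,\qquad M(\delta)=\max_{(u,z)\in N,\ u\in I}|z|\,\delta^{d(u)},\qquad \sigma(\delta)=\Big(\int_I\delta^{\alpha d(u)}du\Big)^{1/\alpha}.$$

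**Theorem 6.** *Fix $I$. There are a constant $\kappa>0$ and random variables $K<\infty$ and $\delta_0>0$ such that almost surely, simultaneously for all continuous $H:I\to[\underline H,\overline H]$ and all $\delta\le\delta_0$,*
$$|\omega_Y(\delta)-M(\delta)|\le K\big(\delta^{d_*+\kappa}+\omega_H(\delta)\big).\tag{4}$$
*For a fixed $H$ satisfying $(\mathcal A)$, the following hold as $\delta\to0$.*

*(i) $\omega_Y(\delta)/M(\delta)\to1$ almost surely, and $\mathbb P(\omega_Y(\delta)\le x\sigma(\delta))\to\exp(-c_\alpha x^{-\alpha})$ for $x>0$.*

*(ii) Let $E=\{u\in I:H(u)=H_*\}$. If $E$ has positive measure, then almost surely*
$$\delta^{-d_*}\omega_Y(\delta)\to\max_{(u,z)\in N,\ u\in E}|z|\in(0,\infty).$$
*If $E$ is null, there is no exact modulus: for every gauge, $\limsup\omega_Y/\varphi$ is almost surely $0$ or $\infty$, according as $\int_I\Phi^\alpha$ is finite or infinite.*

*(iii) If $H(t)-H_*\asymp|t-t_0|^\rho$ on $I$ for some $t_0\in I$ and $\rho>0$, then almost surely*
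$$\liminf_{\delta\to0}\ (\log\log\log1/\delta)^{1/\alpha}\,\frac{\omega_Y(\delta)}{\sigma(\delta)}=c_\alpha^{1/\alpha}.$$

Because (4) holds for all $H$ at once, it also applies to random Hurst functions that depend on $Z$.

**Method and credit.** A bounded family of stable integrals must have its kernel envelope in $L^\alpha$. This is classical; see [SaT94, Section 10.2]. Vapnik–Chervonenkis (VC) methods for stable limits appear in [R93, A99]. Our starting point is that all weighted increment kernels of all LMSMs lie in a single VC class. This follows from a Rolle argument familiar from the theory of fewnomials [LRW03], and it makes the envelope condition sufficient. We then compute the norm of the envelope.

## 3. Stable integrals of power kernels

Let $\mathcal P_m$ be the set of functions $u\mapsto\sum_{j=1}^mc_j(t_j-u)_+^{a_j}$ with $c_j,t_j\in\mathbb R$ and $a_j>0$.

**Lemma 7.** *There is a finite $q(m)$ such that no $f\in\mathcal P_m$ takes strictly alternating signs at more than $q(m)$ increasing points. Consequently, the subgraphs $\{(u,y):y<f(u)\}$, $f\in\mathcal P_4$, shatter no set of more than $q(8)$ points.*

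*Proof.* Take at most $m$ points $t_l$, and an open interval lying to the left of all of them. On it consider
$$\sum_{j=1}^pP_j(u)\prod_l(t_l-u)^{a_{jl}},$$
where the exponents are real and the $P_j$ are polynomials of degree at most $n$. We claim that this function vanishes identically, or has a number of zeros bounded in terms of $p,n,m$.

For $p=1$ this is clear. For $p>1$, divide by $\prod_l(t_l-u)^{a_{1l}}$ and differentiate $n+1$ times. The result has the same form, with $p-1$ terms and degrees at most $n+m(n+1)$. If it vanishes identically, the quotient was a polynomial of degree at most $n$. Otherwise induction and Rolle's theorem prove the claim.

Apply the claim to $f\in\mathcal P_m$ on each component of $\mathbb R\setminus\{t_1,\dots,t_m\}$. The zero set of the continuous function $f$ then has a bounded number of connected components. This proves the first assertion.

Now suppose that points $(u_i,y_i)$ are shattered. The $u_i$ must be distinct, so we order them increasingly. Choose $f$ whose subgraph contains exactly the points of odd index, and $\tilde f$ whose subgraph contains exactly those of even index. Then $f-\tilde f\in\mathcal P_8$ alternates strictly at the $u_i$. ∎

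Let $\mathcal F\subset\mathcal P_4$ be finite, with envelope $F=\max_{\mathcal F}|f|$. We use the entropy bound for VC-subgraph classes [VW96, Theorem 2.6.7]. It gives absolute constants $C,V$ such that, for every probability measure $Q$ and $0<\varepsilon<1$, the class $\mathcal F$ is covered by $C\varepsilon^{-V}$ balls of radius $\varepsilon\|F\|_{L^2(Q)}$ in $L^2(Q)$.

Given finitely many points $(u_i,z_i)$, take $Q$ proportional to $\sum z_i^2\delta_{u_i}$. For independent symmetric signs $\varepsilon_i$, Dudley's entropy integral [VW96, Corollary 2.2.8] then gives
$$\mathbb E\max_{f\in\mathcal F}\Big|\sum_i\varepsilon_iz_if(u_i)\Big|\le C\Big(\sum_iz_i^2F(u_i)^2\Big)^{1/2},\tag{5}$$
with an absolute constant $C$.

**Proposition 8.** *Let $\mathcal F\subset\mathcal P_4\cap L^\alpha$ be countable, and let $F=\sup_{\mathcal F}|f|$.*

*(a) For every Borel set $U$ for which the right side is finite,*
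$$\mathbb E\sup_{f\in\mathcal F}\Big|\int_Uf(u)z\,d\widetilde N\Big|\le C\Big(\int_UF(u)^2z^2\,d\nu\Big)^{1/2}.$$

*(b) For Borel $V\subset\mathbb R$, let $S=\sup_{\mathcal F}|Z(f1_V)|$. Then $\mathbb ES\asymp\|F1_V\|_\alpha$, with constants depending only on $\alpha$. If $\|F1_V\|_\alpha=\infty$, then $S=\infty$ almost surely.*

*Proof.* By monotone convergence, it suffices to prove the inequalities for finite $\mathcal F$. Let $N'$ be an independent copy of $N$. Given the atoms of $N+N'$, the signs they carry in $N-N'$ are independent and symmetric.

(a) By $L^2$ approximation we may assume $\nu(U)<\infty$. By Jensen's inequality, replacing $\widetilde N$ by $N-N'$ does not decrease the left side. Apply (5) conditionally on $N+N'$, and then Jensen's inequality again.

(b) We may assume $\lambda=\|F1_V\|_\alpha>0$. Split the set $\{u\in V\}$ into $U_1$, where $F(u)|z|\le\lambda$, and its complement $U_2$. Direct integration gives
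$$\int_{U_1}F^2z^2\,d\nu=\frac{\alpha c_\alpha}{2-\alpha}\lambda^2,\qquad\int_{U_2}F|z|\,d\nu=\frac{\alpha c_\alpha}{\alpha-1}\lambda .$$
Using (a) on $U_1$ and the triangle inequality on $U_2$, we get $\mathbb ES\le C\lambda$.

For the lower bound, let $W=(Z(f1_V))_{f\in\mathcal F}$, and let $W'$ be its copy built from $N'$. Suppose that $N+N'$ has an atom with $u\in V$ and $F(u)|z|>x$. There are finitely many such atoms; condition on everything except the sign of the leftmost one. Then $W-W'=R\pm v$ with $\|v\|_\infty>x$, and at least one of these two vectors has norm greater than $x$. By (3),
$$2\,\mathbb P(S>x/2)\ge\mathbb P(\|W-W'\|_\infty>x)\ge\tfrac12\big(1-\exp(-2c_\alpha\lambda^\alpha x^{-\alpha})\big).$$
Taking $x=\lambda$ gives $\mathbb ES\ge c\lambda$.

Finally, let $\mathcal F$ be countable with $\|F1_V\|_\alpha=\infty$. The last display, applied to finite subfamilies, gives $\mathbb P(S=\infty)\ge1/4$. A strictly stable law on $\mathbb R^{\mathbb N}$ gives mass $0$ or $1$ to each Borel linear subspace [DK74]. Applying this to $\ell^\infty$ finishes the proof. ∎

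## 4. Proof of Theorem 1

In this section constants depend only on $\alpha,T,\underline H,\overline H$. Put $\Delta=[\underline H-1/\alpha,\overline H-1/\alpha]$. Since $\overline H<1$, we can fix $\theta$ with
$$1/\alpha<\theta<1-\max\Delta .$$

By symmetry of $w$, we need only consider pairs $s\neq t$ with $a:=d(s)\le b:=d(t)$. For such a pair put $f=k_{t,b}-k_{s,a}$. Let $F=\sup w(s,t)|f|$, the supremum being over all these pairs.

Both $w|X(t,b+1/\alpha)-X(s,a+1/\alpha)|$ and $w|f(u)|$ are continuous functions of the five real parameters $(w,s,a,t,b)$. The set of parameter values that occur has a countable dense subset, and this subset realizes both $S_w$ and $F$. By Proposition 8(b), it remains to prove
$$\|F\|_\alpha\asymp\|A_w\|_{L^\alpha}+\|B_w\|_{\ell^\alpha}.\tag{6}$$

For each pair write
$$f=f_1+f_2,\qquad f_1=k_{t,b}-k_{s,b},\qquad f_2=k_{s,b}-k_{s,a}.$$
Put
$$r=|t-s|,\qquad x=|s|,\qquad \mu=x^{b-a},\qquad D=x^a(|\mu-1|+b-a).$$
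If $x=0$, then $f_2=0$ and we set $D=0$. Let $J$ be the open interval between $s$ and $t$, let $J_1$ be its middle third, and let $J_2=[-7x,-2x]$.

**Lemma 9.** *We have*
$$|f_1(u)|\le Cr^b(1+|u-s|/r)^{-\theta},\qquad\int_{J_1}|f_1|\ge c\,r^{b+1},\tag{7}$$
*and, if $x>0$,*
$$|f_2(u)|\le CD(1+|u|/x)^{-\theta},\qquad\int_{J_2}|f_2|\ge c\,Dx.\tag{8}$$
*The estimates (7) hold for all real $s\neq t$ and $b\in\Delta$, with constants independent of $T$.*

*Proof.* Let $e=\pm1$. For $y\le-2$,
$$k_{e,a}(y)=ea\int_0^1(|y|+e\xi)^{a-1}d\xi.\tag{9}$$
Both $k_{e,a}$ and $\partial_ak_{e,a}$ are bounded on $[-2,1]$ and vanish on $[1,\infty)$. Hence, uniformly in $a\in\Delta$,
$$|k_{e,a}(y)|+|\partial_ak_{e,a}(y)|\le C(1+|y|)^{-\theta}.\tag{10}$$
Now $f_1(u)=r^bk_{\pm1,b}((u-s)/r)$, and on $J_1$ we have $|f_1(u)|=((s\vee t)-u)^b\ge(r/3)^b$. This proves (7).

Take $e=\operatorname{sgn}s$. Then
$$f_2(xy)=x^a\big[(\mu-1)k_{e,b}(y)+k_{e,b}(y)-k_{e,a}(y)\big],$$
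so (10) gives the first part of (8).

For the second part, put $Q=k_{e,b}/k_{e,a}$ on $[-7,-2]$. There
$$f_2(xy)=x^ak_{e,a}(y)(\mu Q(y)-1),\qquad|k_{e,a}(y)|\ge c .$$
Fix $y\in[-3,-2]$. By (9),
$$b/a\le Q(y)\le(b/a)4^{b-a},\qquad Q(y-4)\ge(b/a)5^{b-a}.$$
Let $\varepsilon=\max\{|\mu Q(y)-1|,|\mu Q(y-4)-1|\}$. If $\varepsilon<1/2$, then $(5/4)^{b-a}\le(1+\varepsilon)/(1-\varepsilon)$, so $b-a\le C\varepsilon$. If $\varepsilon\ge1/2$, this bound is trivial. Since $\mu\le C$, we also get
$$|\mu-1|\le\varepsilon+\mu|Q(y)-1|\le\varepsilon+C(b-a)\le C\varepsilon .$$
Therefore $|f_2(xy)|+|f_2(x(y-4))|\ge cD$. Integrate over $y\in[-3,-2]$. ∎

The next lemma limits the cancellation between $f_1$ and $f_2$.

**Lemma 10.** *Every pair satisfies at least one of*
$$\text{(I)}\quad\int_{s-r}^{s+r}|f|\ge c\,r^{b+1},\qquad\qquad\text{(II)}\quad x>0\ \text{ and }\ \int_{J_2}|f|\ge c\,Dx .$$

*Proof.* If $\int_{J_1}|f_2|\le\frac12\int_{J_1}|f_1|$, then (I) holds by (7). This covers $x=0$. If $x>0$ and $\int_{J_2}|f_1|\le\frac12\int_{J_2}|f_2|$, then (II) holds by (8).

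Suppose both inequalities fail. On $J_1$ we have $|u|+x\ge r/3$, and on $J_2$ we have $|u-s|\ge x$. Lemma 9 then gives
$$r^b\le CD\min(1,x/r)^\theta,\qquad D\le Cr^b\min(1,r/x)^\theta .$$
It follows that $D\asymp r^b$ and $x\asymp r$. Since $x^a\le x^b+D\le Cr^b$, the number $\lambda=r^{a-b}$ is bounded above. It is bounded away from zero because $r\le2T$ and $a\le b$.

With $\xi=s/r$ and $e=\operatorname{sgn}(t-s)$,
$$r^{-b}f(s+ry)=(e-y)_+^b-(-\xi-y)_+^b-\lambda(-y)_+^a+\lambda(-\xi-y)_+^a .$$
The parameters $(e,\xi,a,b,\lambda)$ lie in a fixed compact set on which $\xi\ne0$ and $\lambda>0$. For any parameters in that set, exactly one of the four terms fails to be differentiable at $y=0$. So the right side has positive norm in $L^1(-1,1)$. This norm is continuous in the parameters, hence bounded below. This gives (I). ∎

**Lemma 11.** *Let $L_i$ be any family of nonempty bounded open intervals, let $c_i\ge0$, and let $G=\sup_ic_i1_{L_i}$.*

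*(a) $\big\|\sup_ic_i(1+\operatorname{dist}(\cdot,L_i)/|L_i|)^{-\theta}\big\|_\alpha\le C\|G\|_\alpha$.*

*(b) Let $7L_i$ be the concentric dilate of $L_i$. If $\Psi\ge0$ is measurable and $\int_{7L_i}\Psi\ge c_i|L_i|$ for all $i$, then $\|G\|_\alpha\le C\|\Psi\|_\alpha$.*

*Proof.* Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator, which is bounded on $L^p$ for $p>1$. The function in (a) is at most $(\mathcal M(G^{1/\theta}))^\theta$, and $\alpha\theta>1$. In (b), $G\le7\mathcal M\Psi$, and $\alpha>1$. ∎

*Proof of (6).* For a set $P$ of pairs, define the lower semicontinuous functions
$$F_i^P=\sup_Pw|f_i|,\qquad G_1^P=\sup_Pw\,r^b1_J,\qquad G_2^P=\sup_Pw\,D\,1_{(-x,x)} .$$
We omit $P$ when it consists of all pairs. Lemmas 9 and 11 give, for every $P$,
$$\|F_i^P\|_\alpha\asymp\|G_i^P\|_\alpha,\qquad i=1,2.\tag{11}$$
In particular $\|F\|_\alpha\le C(\|G_1\|_\alpha+\|G_2\|_\alpha)$.

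For the converse, let $P_1$ and $P_2$ be the sets of pairs satisfying (I) and (II) respectively. Lemma 11(b) gives $\|G_i^{P_i}\|_\alpha\le C\|F\|_\alpha$. Since $F_{3-i}^{P_i}\le F+F_i^{P_i}$, it follows from (11) that also $\|G_{3-i}^{P_i}\|_\alpha\le C\|F\|_\alpha$. By Lemma 10, every pair lies in $P_1\cup P_2$. Hence
$$\|F\|_\alpha\asymp\|G_1\|_\alpha+\|G_2\|_\alpha .$$

By definition $G_1=A_w$. If $2^{-j}T<x\le2^{1-j}T$, then
$$D\asymp x^a\min\{1,(b-a)(1+|\log x|)\}\asymp2^{-ja}\min\{1,j(b-a)\}\asymp2^{j/\alpha}\big(2^{-jH(s)}-2^{-jH(t)}\big).$$
Consequently
$$c\sum_{j\ge1}2^jB_w(j)^\alpha1_{\{2^{-j-1}T<|u|\le2^{-j}T\}}\le G_2(u)^\alpha\le C\sum_{j\ge1}2^jB_w(j)^\alpha1_{\{|u|\le2^{1-j}T\}}.$$
Integrating gives $\|G_2\|_\alpha\asymp\|B_w\|_{\ell^\alpha}$. This proves (6) and Theorem 1. ∎

## 5. Proofs of the corollaries

**Corollary 2.** Take $T$ with $I\subset[-T,T]$, and $w=1_{I\times I}/\varphi(|t-s|)$. If $H\notin C^\varphi(I)$ and $0\notin I$, then $\|B_w\|_{\ell^\alpha}=\infty$ by (2).

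Now let $H\in C^\varphi(I)$. Then $\|B_w\|_{\ell^\alpha}<\infty$ by (2). For $s<u<t$ in $I$ with $t-s=r$,
$$|r^{d(s)\vee d(t)}-r^{d(u)}|\le C\,|(d(s)\vee d(t))-d(u)|\le C\varphi(r).$$
For $u$ in the interior of $I$, every $r\in(0,|I|]$ occurs in this way. So $|A_w-\Phi|\le C$ there, the two being infinite at the same points. Elsewhere $A_w=0$. Apply Theorem 1. ∎

**Corollary 3.** Use the same weight with $\varphi=\varphi_{\rho,\gamma}$. Put $\psi(L)=L^{1/(\alpha\rho)}(\log L)^{-\gamma}$ and $y=|u-t_0|$. The function
$$\psi(y^{-\rho})^\alpha\asymp y^{-1}(\log1/y)^{-\alpha\gamma}$$
is integrable at $0$ exactly when $\gamma>1/\alpha$.

(a) Let $u$ be interior to $I$ with $y>0$ small. Choose $s<u<t$ in $I$ with $t-s=r:=\exp(-y^{-\rho})\le y$. Then $d(s)\vee d(t)\le d_*+Cy^\rho$, so $r^{d(s)\vee d(t)}\ge cr^{d_*}$. Hence $A_w(u)\ge c\,\psi(y^{-\rho})$, and Theorem 1 applies.

(b) Condition $(\mathcal A)$ gives $H\in C^\varphi(I)$. For a suitable constant $L_0$,
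$$\Phi(u)\le C+\sup_{L\ge L_0}e^{-cLy^\rho}\psi(L).$$
This is bounded when $y$ is bounded away from zero. For small $y$ it is at most $C\psi(y^{-\rho})$. Indeed, for $L\le y^{-\rho}$ use that $\psi$ is eventually increasing. For $L\ge y^{-\rho}$ use $\psi(L)\le(Ly^\rho)^{1/(\alpha\rho)}\psi(y^{-\rho})$. Now apply Corollary 2. ∎

**Corollary 4.** (a) Let $T=|t_0|+1$ and $r_0\le1$. Put $w(t_0,t)=w(t,t_0)=1/\varphi(|t-t_0|)$ for $0<|t-t_0|\le r_0$, and $w=0$ otherwise. If $h=\infty$ and $t_0\ne0$, then (2) and Theorem 1 give $S_w=\infty$ almost surely for every small $r_0$. This is the claim in that case.

Let $h<\infty$. We first apply Theorem 1 to the constant Hurst function $v_0=H(t_0)$, for which $B_w=0$. With $\psi(r)=r^{d(t_0)}/\varphi(r)$, we have $A_w(t_0\pm y)=\sup_{y<r\le r_0}\psi(r)$ for $y>0$. This is at least $\psi(2y)$ when $y\le r_0/2$. Also $\psi(r)\le2\psi(r')$ for $r/2\le r'\le r$, so for $y<r_0$,
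$$A_w(t_0\pm y)^\alpha\le C\int_{y/2}^{r_0}\psi(r)^\alpha\frac{dr}r .$$
Integrating in $y$ gives $\|A_w\|_\alpha^\alpha\asymp\int_0^{r_0}\psi^\alpha$. Note that $\int_0^1\psi^\alpha=\mathcal I$. Letting $r_0\downarrow0$, we find that
$$\limsup_{t\to t_0}|X(t,v_0)-X(t_0,v_0)|/\varphi(|t-t_0|)$$
is almost surely $0$ if $\mathcal I<\infty$, and almost surely $\infty$ otherwise. Finally, by continuity of $\partial_vX$,
$$Y(t)-Y(t_0)=X(t,v_0)-X(t_0,v_0)+(H(t)-v_0)\big(\partial_vX(t_0,v_0)+o(1)\big).$$
This proves (a).

(b) Let $L_t$ be the open interval between $0$ and $t$, and let $G=\sup_{t\neq0}w(t)|t|^{d(t)}1_{L_t}$. By (7) with $s=0$ and Lemma 11, the envelope $\sup_tw(t)|k_{t,d(t)}|$ has norm comparable to $\|G\|_\alpha$.

Let $b_j$ be the $j$th term of the series. Then $G(u)^\alpha\le\sum_j2^{-j}b_j1_{\{|u|<2^{j+1}\}}$. Also $G(u)^\alpha+G(-u)^\alpha\ge2^{-j-1}b_j$ for $2^{j-1}<u<2^j$. So $\|G\|_\alpha^\alpha\asymp\sum b_j$. Reduce to a countable family as in Section 4, and apply Proposition 8(b). ∎

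**Corollary 5.** Take $w=|t-s|^{-\gamma}1_{I\times I}$ with $\gamma>0$. If $\gamma\le d_*$, then $A_w$ is bounded. If $\gamma>d_*$, continuity of $H$ makes $A_w$ infinite on an open interval. For $0\notin I$, Theorem 1 and (2), used for rational $\gamma$, therefore give
$$\rho_Y(I)=\min\{d_*,\rho_H(I)\}\quad\text{almost surely.}$$

Next let $I=[-T,T]$ with $T\le1/2$, and let $\gamma\le d_*$. For $H(s)\le H(t)$, put $R(s,t)=|s|^{H(s)}-|s|^{H(t)}$. Then
$$|g(s)-g(t)-R(s,t)|\le|t-s|^{H(t)}\le|t-s|^\gamma .$$
For $s$ in the $j$th dyadic block, $R(s,t)\asymp2^{-jH(s)}-2^{-jH(t)}$. Hence $B_w$ is bounded if and only if $g$ is $\gamma$-Hölder on $I$.

Suppose that this holds. We then have both $R\le C|t-s|^\gamma$ and $R\le C2^{-j/\alpha}$. For $0<\gamma'<\gamma$ it follows that
$$R(s,t)\le C|t-s|^{\gamma'}2^{-j(1-\gamma'/\gamma)/\alpha},$$
so the sequence $B_w$ for the exponent $\gamma'$ lies in $\ell^\alpha$. By Theorem 1, $\rho_Y(I)=\min\{d_*,\rho_g(I)\}$ almost surely.

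These identities hold simultaneously for all such intervals with rational endpoints. Let the intervals shrink to $t$. ∎

## 6. Proof of Theorem 6

Write $I=[p,q]$ and $V=[p-1,q+1]$. The letter $K$ denotes finite random variables that do not depend on $H$ or $\delta$. For $2^{-n-1}<\delta\le2^{-n}$ with $n\ge1$, put $\eta=\eta_n=2^{-n/12}$. Thus $\delta\le\eta^{12}<2\delta$. Call an atom $(u,z)$ *large* if $u\in V$ and $|z|>\eta$.

### Step 1: each increment is determined by at most one jump

For $s<t$ in $I$ and $a\in\Delta$, let $f=k_{t,a}-k_{s,a}$. This function vanishes on $[t,\infty)$, and
$$0\le f(u)\le\min\{(t-s)^a,\ (t-s)(t-u)^{a-1}\},\qquad u<t.\tag{12}$$
For $(s,t,a)$ in a countable dense set, decompose
$$Z(f)-\sum_{\text{large}}zf(u)=Z(f1_{(-\infty,p-1)})+\int_{V\times\{|z|\le\eta\}}fz\,d\widetilde N-\int_{V\times\{|z|>\eta\}}fz\,d\nu .$$
We bound the three terms on the right uniformly in $s,t,a,n$.

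- On $(-\infty,p-1)$, the functions $f/(t-s)$ are bounded by $(p-u)^{-\theta}$, which is in $L^\alpha$ there. By Proposition 8(b), the first term is at most $K(t-s)$ in absolute value.
- The functions $f/(t-s)^a$ are bounded by $1$. By Proposition 8(a), the supremum of the second term divided by $(t-s)^a$ has expectation at most $C\eta_n^{(2-\alpha)/2}$. Multiply by $\eta_n^{-(2-\alpha)/4}$ and sum over $n$. It follows that the second term is at most $K\eta^{(2-\alpha)/4}(t-s)^a$.
- By (12), the third term is at most $C\eta^{1-\alpha}(t-s)$.

By continuity, the resulting bound on $X(t,a+1/\alpha)-X(s,a+1/\alpha)-\sum_{\text{large}}zf(u)$ holds for all $(s,t,a)$.

The expected number of pairs of large atoms whose times are within $\eta^4$ of each other is $O(\eta^{4-2\alpha})$. The expected number of large atoms with time within $\eta^4$ of $p$ or $q$ is $O(\eta^{4-\alpha})$. By Borel–Cantelli, neither occurs for large $n$. So for each $t\in I$, at most one large atom has $0\le t-u\le\eta^4$, and that atom has $u\in I$.

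Let $t-s\le\delta$. By (12), the other large atoms contribute at most
$$\delta\eta^{-4}\sum_{\text{large}}|z|\le\delta\eta^{-5}\sum_{(u,z)\in N,\,u\in V}z^2\le K\delta^{7/12}.$$
Take $a=d(t)\in[d_*,1/2)$, and use $|X(s,H(t))-X(s,H(s))|\le K\omega_H(\delta)$. With $\kappa_0=(2-\alpha)/48$, we obtain
$$|Y(t)-Y(s)-zf(u)|\le K\big(\delta^{d_*+\kappa_0}+\omega_H(\delta)\big).\tag{13}$$
Here $(u,z)$ is the large atom with $0\le t-u\le\eta^4$. If there is none, the term $zf(u)$ is omitted.

### Step 2: proof of (4)

Let $\varepsilon=\frac12\min\Delta$ and $\kappa=\min\{\kappa_0,\varepsilon/2\}$. If $u,t\in I$ and $|t-u|\le\delta^{1-\varepsilon}$, then $|d(t)-d(u)|\le2\delta^{-\varepsilon}\omega_H(\delta)$. Hence
$$|\delta^{d(t)}-\delta^{d(u)}|\le\delta^{2\varepsilon}\log(1/\delta)\cdot2\delta^{-\varepsilon}\omega_H(\delta)\le C\omega_H(\delta).\tag{14}$$

Consider the atom in (13); it has $|z|\le K$. If $t-u\le\delta^{1-\varepsilon}$, then (12) and (14) give $|z|f(u)\le M(\delta)+K\omega_H(\delta)$. Otherwise (12) gives
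$$f(u)\le\delta^{d(t)+\varepsilon(1-d(t))}\le\delta^{d_*+\varepsilon/2}.$$
This proves the upper bound on $\omega_Y(\delta)$ in (4).

For the lower bound, let $(u,z)$ attain $M(\delta)$. If this atom is not large, then $M(\delta)\le\eta\delta^{d_*}\le2\delta^{d_*+\kappa}$, and there is nothing to prove. If it is large, take $s=u$ and $t=u+\delta$. Then $t\in I$ because $\delta\le\eta^4$, and $f(u)=\delta^{d(t)}$. Now (13) and (14) give the lower bound.

### Step 3: proofs of (i) and (ii)

Jump times are almost surely dense, and $H$ is continuous. So for each $\varepsilon'>0$ there is an atom with $u\in I$ and $d(u)<d_*+\varepsilon'$. Hence $M(\delta)=\delta^{d_*+o(1)}$. Under $(\mathcal A)$, the right side of (4) is therefore $o(M(\delta))$. By (3), $\mathbb P(M(\delta)\le x\sigma(\delta))=\exp(-c_\alpha x^{-\alpha})$. This proves (i).

Only finitely many atoms over $I$ exceed any given size. So $\delta^{-d_*}M(\delta)$ converges to the largest $|z|$ over $E$. This is positive when $E$ has positive measure.

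Now suppose $E$ is null. We have
$$\sup_{\delta\le|I|}M(\delta)/\varphi(\delta)=\sup_{(u,z)\in N,\ u\in I}|z|\Phi(u).$$
If $\int_I\Phi^\alpha=\infty$, this is almost surely infinite by (3). Since $M/\varphi$ is bounded on each interval $[\delta',|I|]$, we get $\limsup M/\varphi=\infty$.

If $\int_I\Phi^\alpha<\infty$, then for each $u\in I\setminus E$ there is $u'\in I$ with $d(u')<d(u)$ and $\Phi(u')<\infty$. Hence $\delta^{d(u)}/\varphi(\delta)\to0$. Almost surely no atom lies over $E$. By (3), only finitely many atoms have $|z|\Phi(u)$ above any given positive level. So $M/\varphi\to0$. Together with (i), this proves (ii).

### Step 4: proof of (iii)

Put $h(u)=H(u)-H_*$ and $L=\log(1/\delta)$, and define
$$W(L)=\max_{(u,z)\in N,\ u\in I}|z|^\alpha e^{-\alpha Lh(u)},\qquad\ell(L)=\int_Ie^{-\alpha Lh(u)}du .$$
Both are nonincreasing, $\ell$ is continuous, and $\ell(L)\asymp L^{-1/\rho}$ for $L\ge1$. By (3), $\mathbb P(W(L)\le x)=\exp(-c_\alpha\ell(L)/x)$. In view of (i), we must show
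$$\liminf_{L\to\infty}\frac{W(L)\log\log L}{\ell(L)}=c_\alpha .$$
Fix $\lambda>1$.

*Lower bound.* For large $n$, choose $L_n$ with $\ell(L_n)=\lambda^{-n}$. Then $\log\log L_n\sim\log n$. The event $W(L_n)\le c_\alpha\ell(L_n)/(\lambda\log n)$ has probability $n^{-\lambda}$, which is summable. By Borel–Cantelli and monotonicity, the liminf is at least $c_\alpha/\lambda^2$.

*Upper bound.* Now take
$$L_n=\exp(n^\lambda),\qquad y_n=(\log L_n)^2/L_n,\qquad x_n=c_\alpha\ell(L_n)/\log n .$$
For large $n$, split the atoms in the maximum $W(L_n)$ into three groups.

- Atoms with $h(u)>y_n$ contribute at most $K\exp(-\alpha(\log L_n)^2)$. This is eventually less than $x_n$.
- Atoms with $h(u)\le y_{n+1}$ contribute more than $x_n$ with probability at most
$$Cy_{n+1}^{1/\rho}/x_n\le C\big(n^{2\lambda}L_n/L_{n+1}\big)^{1/\rho}\log n .$$
This is summable, because $L_n/L_{n+1}\le\exp(-n^{\lambda-1})$.
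- Atoms with $y_{n+1}<h(u)\le y_n$ contribute at most $x_n$ with probability at least $\mathbb P(W(L_n)\le x_n)=1/n$. These events involve disjoint sets of times, so they are independent.

By the two Borel–Cantelli lemmas, $W(L_n)\le x_n$ infinitely often. Since $\log\log L_n=\lambda\log n$, the liminf is at most $\lambda c_\alpha$. Letting $\lambda\downarrow1$ along a sequence completes the proof. ∎
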